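\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MSO}{\textsf{MSO}}
\newcommand{\tDT}{\textsf{2-dT}}
\newcommand{\BSST}{\textsf{BSST}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Pref}{\operatorname{Pref}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\pref}{\sqsubseteq}
\newcommand{\parto}{\rightharpoonup}
\newcommand{\out}{\mathfrak{out}}
\newcommand{\reg}{\mathfrak{r}}
\newcommand{\Regs}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}

\title{Determinizing continuous regular functions of infinite words}
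\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular function of infinite words is computable by a Turing machine exactly when it is continuous. Dave, Filiot, Krishna and Lhote conjectured that a deterministic two-way transducer without look-ahead is then enough. This was known for rational functions. We prove the full conjecture: every continuous regular function extends to a deterministic regular function. It follows that an \MSO-transduction is equivalent to a guarded one if and only if it is continuous and has a B\"uchi deterministic domain, and that this is decidable. We also show that a regular function is uniformly continuous if and only if it extends to a total deterministic regular function. Both extension results come from one theorem about arbitrary regular functions: on any $\omega$-regular set of inputs at which the function has a limit, a deterministic two-way transducer computes this limit. The regularity of the set cannot be dropped.
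\end{abstract}

\section{Introduction}

Transducers are finite automata that write an output while they read an input. Over finite words, deterministic two-way transducers (\tDT), \MSO-transductions and copyless streaming string transducers define the same class, the \emph{regular functions}~\cite{EH01,AC10}. Whatever is specified in the logic can therefore be run on a deterministic finite-state machine. This paper determines when the same is true over infinite words.

\paragraph{Regular functions of infinite words.}
Alur, Filiot and Trivedi~\cite{AFT12} defined regular functions of infinite words by \MSO-transductions. The matching two-way transducers need a look-ahead, that is, an oracle for $\omega$-regular properties of the unread suffix. Such an oracle cannot be implemented. For instance, the function that returns $a^\omega$ if its input has infinitely many $a$'s, and $b^\omega$ otherwise, is regular, but no algorithm can produce its first letter.

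Dave, Filiot, Krishna and Lhote~\cite{DFKL22} proved that a regular function is computable if and only if it is continuous for the Cantor topology, and that this property is decidable. The algorithm they synthesize is a Turing machine with unbounded memory. They conjectured that it can be replaced by a \tDT{} without look-ahead.

\begin{example}\label{ex:min}
For $u\in\{a,b\}^*$ and $z\in\{a,b,1,2\}^\omega$, let
\[
f(u1z)=c^{|u|_a}\,\widetilde u\,1z
\qquad\text{and}\qquad
f(u2z)=c^{|u|_b}\,u\,2z,
\]
where $\widetilde u$ is the mirror image of $u$. Let $f(x)=c^\omega$ if $x\in\{a,b\}^\omega$ contains both letters infinitely often. This partial function is regular and continuous. A machine cannot wait for a digit before it starts writing, since there may be none. After reading $u$ it may write up to $\min(|u|_a,|u|_b)$ letters $c$, a number that it cannot track with finite memory. A \tDT{} can instead write one $c$ for each factor $ab$. If a $1$ comes, it goes back and writes one more $c$ for each $a$ that is not followed by $b$. It treats a $2$ symmetrically.
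\end{example}

\paragraph{Deterministic regular functions of infinite words.}
The functions computed by a \tDT{} without look-ahead are called \emph{deterministic regular}~\cite{CD22}. Carton, Dou\'eneau-Tabot, Filiot and Winter~\cite{CDFW23} proved that they are closed under composition and that they are the functions defined by \emph{guarded} \MSO-transductions. This characterization is syntactic, and does not say which \MSO-transductions can be put in guarded form. They conjectured that continuity is the answer. Domains must be taken into account here, as Dartois, Gastin, Germerie Guizouarn, Govind and Krishna~\cite{DGGGK24} pointed out. The domain of a \tDT{} is B\"uchi deterministic, whereas the identity is continuous on every $\omega$-regular language. The conjecture thus asks for a deterministic regular \emph{extension}.

Filiot and Winter~\cite{FW21} settled the conjecture for a class of rational functions that includes the letter-to-letter ones. Carton and Dou\'eneau-Tabot~\cite{CD22} settled it for all rational functions, that is, for functions given by nondeterministic \emph{one-way} transducers. To our knowledge, this was the strongest result so far.

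\paragraph{Contributions.}
We prove the conjecture for all regular functions. For a regular function $f$, we show that:
\begin{itemize}
\item $f$ is continuous if and only if it extends to a deterministic regular function (Theorem~\ref{thm:main});
\item $f$ is itself deterministic regular, or equivalently has a guarded definition, if and only if it is continuous and its domain is B\"uchi deterministic, which is decidable (Theorem~\ref{thm:char});
\item $f$ is uniformly continuous if and only if it extends to a \emph{total} deterministic regular function (Corollary~\ref{cor:uniform}).
\end{itemize}
It also follows that the deterministic and the reversible two-way parity transducers of~\cite{DGGGK24} compute exactly the continuous regular functions (Corollary~\ref{cor:parity}).

\paragraph{Proof techniques and additional results.}
We prove a more general statement, in which $f$ need not be continuous. If $f$ has a limit at every point of an $\omega$-regular language, then a \tDT{} computes this limit on that language (Theorem~\ref{thm:limit}). One cannot ask for more: for some regular function, no \tDT{} is correct at all points of continuity (Proposition~\ref{prop:pal}).

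A deterministic machine has to produce its output from a guess about the future of the input. When the guess changes, the letters already written may be attributed to quite different input positions, and the machine must find out where to resume. We measure its progress by counting \emph{breaks}, the output positions at which a suitable fixed period $\pi$ fails. The key result, Lemma~\ref{lem:key}, gives for each future a definable prefix of the output, such that the numbers of breaks in these prefixes differ by at most a constant. Counting modulo a larger constant removes this error. We obtain \emph{landmarks}: prefixes of the output that do not depend on the future, and that can be located whatever the future is. After a landmark the output is periodic until the next break, and there the machine advances slowly, as in Example~\ref{ex:min}. Finally, a growth argument shows that the whole procedure needs only a bounded amount of copying.

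Several ingredients have predecessors. In the one-way case, the proof of~\cite{CD22} rests on the fact that runs with a common future have outputs that are prefixes of one another, and that a long advance is periodic. Lemma~\ref{lem:key} plays this role here. The idea of comparing two ways of producing a word only at the ends of its periodic blocks is due to Filiot, Jecker, L\"oding and Winter~\cite{FJLW23}, for finite words, and our breaks are a variant of their cuts. The rule for advancing in a periodic block follows the breakpoint construction of Miyano and Hayashi~\cite{MH84}. The growth argument adapts the removal of copies from streaming string transducers of linear growth, see~\cite{DFG20}.

\paragraph{Structure of the paper.}
Section~\ref{sec:def} recalls the models. Section~\ref{sec:results} states Theorem~\ref{thm:limit} and derives the other results. Section~\ref{sec:compare} compares the outputs on different futures, Section~\ref{sec:landmarks} builds the landmarks, and Section~\ref{sec:proof} completes the proof. Two lemmas of a standard kind are proved in the appendix.

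\section{Regular and deterministic regular functions}\label{sec:def}

This section fixes the models and lists the known results that we use.

\paragraph{Notations.}
The alphabets $\Sigma$ and $\Gamma$ are finite and nonempty. Positions start at $1$. We write $u[i]$ for the $i$-th letter of $u$, $u[i{:}j]$ for $u[i]\cdots u[j]$, and $u\pref v$ if $u$ is a prefix of $v$. A word $y$ has \emph{period} $d\ge1$ if $y[n]=y[n-d]$ at all its positions $n>d$. A partial function $g$ \emph{extends} $f$ if $g(x)=f(x)$ for all $x\in\Dom(f)$. A language is \emph{B\"uchi deterministic} if a deterministic B\"uchi automaton accepts it.

\paragraph{Two-way and streaming transducers.}
A \tDT{} is a deterministic two-way B\"uchi automaton, with a left endmarker, whose transitions write words of $\Gamma^*$. It is defined on $x\in\Sigma^\omega$ if its run is accepting, its head tends to infinity and its output is infinite. The functions $\Sigma^\omega\parto\Gamma^\omega$ computed in this way are \emph{deterministic regular}.

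A \emph{B\"uchi streaming string transducer} (\BSST) is a deterministic one-way B\"uchi automaton with a finite set $\Regs$ of registers, initially empty. Each transition updates them by a substitution $\Regs\to(\Gamma\cup\Regs)^*$. One register $\out$ occurs at the beginning of its own image and nowhere else. The machine is defined on $x$ if its run is accepting and the content of $\out$ tends to an infinite word, which is then the output. It is \emph{copyless} if in each update every register occurs at most once in all the images together. It is \emph{$K$-bounded} if, in the composition of the updates along any factor of a run, every register occurs at most $K$ times in each image.

\begin{theorem}[{\cite[Theorem~3.7]{CD22}, see also \cite{CDFW23}}]\label{thm:models}
A function is deterministic regular if and only if it is computed by a $K$-bounded \BSST{} for some $K$, if and only if it is computed by a copyless \BSST{} whose states are all final.
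\end{theorem}

The domain of a deterministic regular function is B\"uchi deterministic~\cite{CD22}.

\paragraph{MSO-transductions.}
An \MSO-transduction with $k$ copies describes the output on $x$ as a set of \emph{nodes} $(i,c)$, where $i$ is a position of $x$ and $1\le c\le k$. The position $i$ is the \emph{origin} of the node. Formulas of monadic second-order logic, evaluated on $x$, define the domain, the set of nodes, their labels in $\Gamma$ and their order, which has type $\omega$. We identify the nodes with the positions of the output. The functions defined in this way are \emph{regular}~\cite{AFT12}. One may equally specify the successor relation instead of the order. A transduction in successor form is \emph{guarded} if all its formulas have the shape $\exists g\,\varphi$, where $\varphi$ restricts all its variables, free or bound, to positions at most $g$.

\begin{theorem}[\cite{CDFW23}]\label{thm:guarded}
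A function is deterministic regular if and only if a guarded \MSO-transduction defines it. The translations are effective.
\end{theorem}

Fix a transduction with domain $D$. A property of $x\in D$, or a set of nodes, is \emph{definable} if an \MSO{} formula on $x$ expresses it. The formula may have parameters. A node is passed as its origin and its copy index, and a factor of $x$ as its set of positions. Every \MSO{} property of the output is definable. So are the finiteness of a definable set of nodes and, if it is finite, its size modulo a constant.

\paragraph{Types.}
The \emph{$q$-type} of a word with parameters is the set of \MSO{} formulas of quantifier rank at most $q$ that it satisfies. We use the composition theorem~\cite{She75}. For a fixed $q$ and a fixed list of parameters, there are finitely many $q$-types and each is \MSO-definable. Moreover, the $q$-type of a finite or infinite concatenation is determined by the $q$-types of its factors.

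\begin{lemma}\label{lem:comp}
Let $\varphi$ be an \MSO{} formula of rank at most $q$.
\begin{enumerate}
\item[\textup{(C1)}] Let $w$ be a finite factor or an infinite suffix of $x$. Suppose that $w$ contains no position parameter, and that each set parameter contains $w$ or is disjoint from it. Replacing $w$ by a word of the same $q$-type does not change the truth of $\varphi$.
\item[\textup{(C2)}] Suppose that all parameters lie in a finite prefix $X$. Then ``$Xz\models\varphi$'', for a fixed $z\in\Sigma^\omega$, is an \MSO{} property of the finite word $X$. So are ``$Xz\models\varphi$ for some $z$'' and ``$Xz\models\varphi$ for all $z$''.
\item[\textup{(C3)}] Fix $z\in\Sigma^\omega$, and let $A$ be a set of nodes definable in $Xz\in D$ from parameters in $X$. There is a constant $c$, independent of $X$ and of the parameters, such that whenever $A$ is finite, its nodes have origins at most $|X|+c$.
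\end{enumerate}
\end{lemma}

\begin{proof}
(C1) is a case of the composition theorem. In (C2), the truth of $\varphi$ depends only on $z$ and on the type of $X$ with its parameters. In (C3), consider the nodes of $A$ with origin in $z$, and count their origins from the start of $z$. This set depends only on the type of $X$ with its parameters, for a suitable rank. It thus takes finitely many values, and we take for $c$ a bound on the origins in those values that are finite sets.
\end{proof}

\paragraph{Continuity and limits.}
Let $f$ have domain $D$. We write $\Pref(D)$ for the set of finite prefixes of words of $D$. The closure $\overline D$ consists of the infinite words whose finite prefixes are all in $\Pref(D)$. A \emph{continuation} of $X\in\Pref(D)$ is a word $z$ such that $Xz\in D$. We write $\hat f(X)$ for the longest common prefix, possibly infinite, of the words $f(Xz)$ over all continuations $z$.

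The function $f$ \emph{has a limit} at $x\in\overline D$ if there is a word $\bar f(x)\in\Gamma^\omega$ such that $f(x_n)\to\bar f(x)$ for every sequence $(x_n)$ of $D$ that tends to $x$. Equivalently, $|\hat f(x[1{:}n])|\to\infty$. The words $\hat f(x[1{:}n])$ are then prefixes of $\bar f(x)$. At a point $x\in D$, having a limit means being \emph{continuous at $x$}, and then $\bar f(x)=f(x)$. The function is \emph{continuous} if it is so at every point of $D$. It is \emph{uniformly continuous} if for every $n$, all long enough $X\in\Pref(D)$ satisfy $|\hat f(X)|\ge n$.

Deterministic regular functions are continuous, because the content of $\out$ after reading $X$ is a prefix of $\hat f(X)$.

\section{Extension and characterization theorems}\label{sec:results}

In this section we state the results. The positive ones all follow from the next theorem, which is proved in Sections~\ref{sec:compare} to~\ref{sec:proof}.

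\begin{theorem}[Computing limits]\label{thm:limit}
Let $f:\Sigma^\omega\parto\Gamma^\omega$ be regular with domain $D$. Let $L\subseteq\overline D$ be an $\omega$-regular language such that $f$ has a limit at every point of $L$. There is a deterministic regular function $g$ such that:
\begin{enumerate}
\item $g$ is defined on $L$ and on $\Sigma^\omega\setminus\overline D$;
\item at every $x\in\Dom(g)\cap\overline D$, the function $f$ has a limit and $g(x)=\bar f(x)$.
\end{enumerate}
\end{theorem}

The conjecture of~\cite{DFKL22} is the case $L=D$.

\begin{theorem}[Determinization]\label{thm:main}
A regular function is continuous if and only if it can (effectively) be extended to a deterministic regular function.
\end{theorem}

\begin{proof}
A restriction of a continuous function is continuous. Conversely, if $f$ is continuous, Theorem~\ref{thm:limit} with $L=\Dom(f)$ gives an extension. To find one, enumerate all \tDT{}s. Translate each of them into an \MSO-transduction, restrict it to $\Dom(f)$, and test whether the result equals $f$. This test is decidable~\cite{AFT12}, and the search stops because an extension exists.
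\end{proof}

We can now add a semantic condition to Theorem~\ref{thm:guarded}.

\begin{theorem}[Semantic characterization]\label{thm:char}
For $f:\Sigma^\omega\parto\Gamma^\omega$, the following are equivalent:
\begin{enumerate}
\item $f$ is deterministic regular;
\item $f$ is defined by a guarded \MSO-transduction;
\item $f$ is regular and continuous, and $\Dom(f)$ is B\"uchi deterministic.
\end{enumerate}
It is decidable whether a given regular function satisfies these conditions.
\end{theorem}

\begin{proof}
Section~\ref{sec:def} shows that the first two conditions are equivalent and imply the third. Assume the third. By Theorems~\ref{thm:main} and~\ref{thm:models}, some copyless \BSST{} whose states are all final computes an extension of $f$. Its product with a deterministic B\"uchi automaton for $\Dom(f)$ computes $f$. Finally, one can decide whether a regular function is continuous~\cite{DFKL22} and whether an $\omega$-regular language is B\"uchi deterministic~\cite{Lan69}.
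\end{proof}

In particular, a total function is deterministic regular if and only if it is regular and continuous. For partial functions, the condition on the domain disappears under parity acceptance. It is proved in~\cite{DGGGK24} that, with (conjunctions of) parity conditions, three models are equivalent: copyless streaming string transducers with a register $\out$ as above, deterministic two-way transducers, and \emph{reversible} (deterministic and co-deterministic) two-way transducers.

\begin{corollary}\label{cor:parity}
A function is regular and continuous if and only if it is computed by a deterministic two-way parity transducer, if and only if it is computed by a reversible one.
\end{corollary}

\begin{proof}
If $f$ is regular and continuous, take the product in the previous proof with a deterministic parity automaton for $\Dom(f)$. Conversely, a copyless streaming string transducer with parity acceptance computes the restriction of a deterministic regular function to an $\omega$-regular language. This restriction is regular and continuous.
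\end{proof}

The next result uses Theorem~\ref{thm:limit} at points outside the domain.

\begin{corollary}\label{cor:uniform}
A regular function is uniformly continuous if and only if it can be extended to a total deterministic regular function.
\end{corollary}

\begin{proof}
A total continuous function on the compact space $\Sigma^\omega$ is uniformly continuous, and so are its restrictions. Conversely, a uniformly continuous function with domain $D$ has a limit at every point of $\overline D$. Apply Theorem~\ref{thm:limit} to the $\omega$-regular language $L=\overline D$.
\end{proof}

One might hope to take for $L$ the set of all points of continuity. This is impossible.

\begin{proposition}\label{prop:pal}
There is a regular function $f$ such that no deterministic regular function is defined and equal to $f$ at all points where $f$ is continuous.
\end{proposition}

\begin{proof}
For $u\in\{a,b\}^*$ and $n\ge0$, let $f(u0^\omega)=f(u0^n10^\omega)=u0^\omega$ and $f(u0^n20^\omega)=\widetilde u0^\omega$. The words containing $1$ or $2$ are isolated in the domain, so $f$ is continuous there. It is continuous at $u0^\omega$ if and only if $u=\widetilde u$.

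Suppose that a deterministic regular $g$ agrees with $f$ at these points. If $u=\widetilde u$, then $u0^\omega\in\Dom(g)$. Conversely, if $u0^\omega\in\Dom(g)$, the continuity of $g$ along the sequences $u0^n10^\omega$ and $u0^n20^\omega$ gives $u=\widetilde u$. Since $\Dom(g)$ is $\omega$-regular, the palindromes would form a regular language.
\end{proof}

\section{Comparing the outputs on different futures}\label{sec:compare}

From now on, $f$, $D$ and $L$ are as in Theorem~\ref{thm:limit}, and $f$ is given by a transduction with $k$ copies. We assume $D\neq\emptyset$, since otherwise any constant function will do. The aim of this section is Lemma~\ref{lem:key}.

Let $q_0$ bound the ranks of the formulas that define $D$, $L$, the nodes, their labels and their order. For two finite words, or two infinite words, write $u\equiv u'$ if they have the same $(q_0+2)$-type. A \emph{class} is a class of $\equiv$. Both $D$ and $L$ are unions of classes. A class $E\subseteq\Sigma^+$ is \emph{idempotent} if $EE\subseteq E$.

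Given a factor $w$ of the input, a \emph{$w$-node} is a node whose origin is in this factor. By (C1), replacing a factor by an equivalent one preserves the nodes outside it, their labels and their order. It also preserves statements that use at most two more quantifiers, such as ``some $w$-node precedes the node $\nu$'', ``some $w$-node lies between $\nu$ and $\nu'$'', and ``the first $w$-node precedes the first $w'$-node''. Here $\nu$ and $\nu'$ are outside the replaced factor, which may be $w$ or $w'$.

\paragraph{Iterating a factor.}
For $uwz\in D$, let $H(u,w,z)$ be the longest prefix of $f(uwz)$ that contains no $w$-node. It is the whole output if there is no $w$-node. By (C1),
\begin{equation}\label{eq:H}
H(u,w,z)=H(u,w',z)\qquad\text{whenever } w\equiv w'.
\end{equation}
The next lemma is a form of the usual analysis of idempotent loops of two-way transducers~\cite{BGMP18,DFKL22}. It is proved in Appendix~\ref{app:iter}.

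\begin{lemma}\label{lem:iter}
Let $E$ be an idempotent class. Let $uz\in D$ be such that $uw\equiv u$ and $wz\equiv z$ for $w\in E$.
\begin{enumerate}
\item For all $w_1,\dots,w_{2n+1}\in E$, the word $H(uw_1\cdots w_n,\;w_{n+1},\;w_{n+2}\cdots w_{2n+1}z)$ has length at least $n$.
\item If $z$ is ultimately periodic and $w\in E$, then $f(uw^Nz)$ converges to an ultimately periodic word as $N\to\infty$.
\end{enumerate}
\end{lemma}

\paragraph{Contexts and heads.}
We study inputs of $D$ that begin like a word of $L$.

\begin{definition}
A \emph{context} is a triple of classes $\kappa=(S,E,T)$, with $S\subseteq\Sigma^*$, $E$ idempotent and $T\subseteq\Sigma^\omega$, such that
\[
ET\subseteq T,\qquad ST\subseteq D,\qquad SE^\omega\subseteq L.
\]
\end{definition}

Let $\kappa=(S,E,T)$ be a context, and let $u\in S$, $v,w\in E$ and $z\in T$. Then $uvwz\in D$. Cut its output into maximal segments $r_i$ of $u$-nodes and maximal segments $y_i$ of other nodes:
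\begin{equation}\label{eq:split}
f(uvwz)=r_0\,y_1\,r_1\cdots y_{\ell-1}\,r_{\ell-1}\,y_\ell .
\end{equation}
Only $r_0$ may be empty, and only $y_\ell$ is infinite. Let $m$ be the least index such that $y_m$ contains a $w$-node, and let $m=\ell$ if there is no $w$-node.

\begin{lemma}\label{lem:indep}
For a fixed context, the integers $\ell$ and $m$ are constant, the words $r_i$ depend only on $u$, and the words $y_i$ depend only on $(v,w,z)$. For $i<m$, the word $y_i$ depends only on $(v,z)$.
\end{lemma}

\begin{proof}
Replace $u$ by an equivalent word. This preserves the other nodes, their labels, their order, and which pairs of them are separated by a $u$-node. Hence it preserves the segments $y_i$, and with them $\ell$ and $m$.

Now replace $v$, $w$ and $z$ by equivalent words. This preserves the $u$-nodes, their labels and their order. It preserves which of them are preceded, and which pairs of them are separated, by a node that is not a $u$-node. Hence it preserves $\ell$ and the segments $r_i$. It also preserves $m$, which is the least $i$ such that some $w$-node precedes $r_i$, or $\ell$ if there is no such $i$.

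Finally, for $i<m$, the segment $y_i$ consists of the $v$-nodes and $z$-nodes between $r_{i-1}$ and $r_i$. These are preserved when only $w$ is replaced.
\end{proof}

We accordingly write $y_i(v,w,z)$, and $y_i(v,z)$ when $i<m$.

\begin{lemma}\label{lem:lim}
For all $v,w\in E$ and $z\in T$, there is an ultimately periodic word $\eta(v,w,z)$ such that for every $u\in S$,
\[
\bar f(uvw^\omega)=r_0\,y_1(v,z)\,r_1\cdots y_{m-1}(v,z)\,r_{m-1}\,\eta(v,w,z).
\]
\end{lemma}

\begin{proof}
The words $uvw^Nz$ are in $D$ and tend to $uvw^\omega\in L$, so their images tend to $\bar f(uvw^\omega)$. Since $w^N\in E$, Lemma~\ref{lem:indep} shows that $f(uvw^Nz)$ begins with
\[
r_0\,y_1(v,z)\,r_1\cdots r_{m-1}\,y_m(v,w^N,z).
\]
The last segment has length at least $N$. This is clear if $m=\ell$. If $m<\ell$, consider the factorizations $(u,\,vw^{i-1},\,w,\,w^{N-i}z)$ for $1\le i\le N$. They have the same context and the same segments, so $y_m$ contains a node from each copy of $w$.

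Hence $y_m(v,w^N,z)$ converges to an infinite word $\eta(v,w,z)$, which does not depend on $u$ and satisfies the equation. The nonempty $\omega$-regular language $T$ contains an ultimately periodic word $z_0$, and $\bar f(uvw^\omega)$ is also the limit of $f(uvw^Nz_0)$. By Lemma~\ref{lem:iter}(2), applied to $uv$ and $z_0$, it is ultimately periodic. So is its suffix $\eta(v,w,z)$.
\end{proof}

\begin{definition}[Head]
Let $j$ be the least index $i<m$ such that $y_i(v,z)$ takes infinitely many values on $E\times T$, and let $j=m$ if there is none. It depends only on $\kappa$. The \emph{head} of the output~\eqref{eq:split} is its prefix
\[
h_\kappa(u,v,z)=r_0\,y_1(v,z)\,r_1\cdots y_{j-1}(v,z)\,r_{j-1}.
\]
\end{definition}

The head contains no $w$-node, and only a bounded number of its nodes are not $u$-nodes.

\paragraph{Breaks.}
For a fixed $u$, the length of the head can vary greatly with $T$. We show that its number of breaks cannot.

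\begin{definition}[Break]
Let $\pi\ge1$. A position $n$ of a finite or infinite word $y$ is a \emph{break} if $n\le\pi$ or $y[n]\ne y[n-\pi]$. We write $\br(y)\in\mathbb N\cup\{\infty\}$ for the number of breaks of $y$.
\end{definition}

Whether $n$ is a break depends only on $y[1{:}n]$, so $\br$ is monotone for the prefix order. For finite $y$ we have
\begin{equation}\label{eq:br}
\br(y)+\br(y')-\pi\;\le\;\br(yy')\;\le\;\br(y)+\br(y').
\end{equation}
A word with a period that divides $\pi$ has at most $\pi$ breaks. An infinite word with such a suffix has finitely many breaks.

\begin{lemma}[Key lemma]\label{lem:key}
There are integers $\pi\ge1$ and $B\ge0$ with the following property. For all contexts $\kappa=(S,E,T)$ and $\kappa'=(S,E,T')$, and all $u\in S$, $v\in E$, $z\in T$, $z'\in T'$:
\begin{enumerate}
\item $\br(h_{\kappa'}(u,v,z'))\le\br(h_\kappa(u,v,z))+B$;
\item $\br(\hat f(u))\le\br(h_\kappa(u,v,z))+B$.
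\end{enumerate}
\end{lemma}

\begin{proof}
The idea is to fix two futures that give the same head for $\kappa'$, but place each of $r_j,\dots,r_{m-1}$ at two different offsets for $\kappa$. As far as the two outputs agree, these segments must be periodic. Primed symbols refer to $\kappa'$, and the others to $\kappa$.

\emph{Choice of two futures.} For each ordered pair $(\kappa,\kappa')$ as in the statement, including $\kappa=\kappa'$, fix some $w\in E$ and $z^*\in T'$. We choose $(v^0,z^0)$ and $(v^1,z^1)$ in $E\times T$ such that
\begin{align}
y'_i(v^0,z^*)&=y'_i(v^1,z^*) &&\text{for all } i<j',\label{eq:same}\\
|y_j(v^1,z^1)|&>\sum_{1\le i<m}|y_i(v^0,z^0)| &&\text{if } j<m.\label{eq:long}
\end{align}
If $j=m$, take the same pair twice. If $j<m$, then $|y_j(v,z)|$ is unbounded on $E\times T$, whereas the tuple $(y'_i(v,z^*))_{i<j'}$ takes finitely many values. So $|y_j(v,z)|$ is unbounded on some set of pairs on which this tuple is constant. Take any $(v^0,z^0)$ in this set, and then $(v^1,z^1)$ in it that satisfies~\eqref{eq:long}.

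\emph{Choice of $\pi$.} For $j\le i<m$, let
\[
d_i=\sum_{t=1}^{i}\bigl(|y_t(v^1,z^1)|-|y_t(v^0,z^0)|\bigr).
\]
By~\eqref{eq:long}, $d_i>0$. Let $\eta^0=\eta(v^0,w,z^0)$, and fix a period of some suffix of $\eta^0$. Let $\pi$ be a common multiple of these periods and of the $d_i$, over the finitely many pairs $(\kappa,\kappa')$. None of these choices depends on $u$. Below, $O(1)$ stands for a quantity bounded independently of $u$, $v$, $z$ and $z'$.

\emph{Common prefixes have few breaks.} For $u\in S$, let
\[
b_\kappa(u)=\sum_{0\le i<j}\br(r_i),\qquad
Y^0=\bar f(uv^0w^\omega),\qquad Y^1=\bar f(uv^1w^\omega).
\]
We claim that every common prefix $P$ of $Y^0$ and $Y^1$, finite or infinite, satisfies
\begin{equation}\label{eq:claim}
\br(P)\le b_\kappa(u)+O(1).
\end{equation}
Lemma~\ref{lem:lim} factorizes $Y^0$ using $z^0$ and $Y^1$ using $z^1$, with the same words $r_i$. Cut $P$ along the factorization of $Y^0$. Each piece is a prefix of the corresponding factor, and by~\eqref{eq:br} it is enough to add up the breaks of the pieces. Those from $r_0,\dots,r_{j-1}$ contribute at most $b_\kappa(u)$. Those from the fixed words $y_i(v^0,z^0)$ and $\eta^0$ contribute $O(1)$.

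It remains to consider the piece $\rho\pref r_i$, for $j\le i<m$. If $r_i$ is preceded by $o$ letters in $Y^0$, then it is preceded by $o+d_i$ letters in $Y^1$. For $d_i<n\le|\rho|$ we get
\[
\rho[n]=P[o+n]=Y^1[o+n]=r_i[n-d_i]=\rho[n-d_i].
\]
So $\rho$ has period $d_i$, and $\br(\rho)\le\pi$. This proves~\eqref{eq:claim}.

\emph{Conclusion.} The words $y_i$ with $i<j$ have bounded length, and so do the words $y'_i$ with $i<j'$. By~\eqref{eq:br},
\begin{equation}\label{eq:head}
\br(h_\kappa(u,v,z))=b_\kappa(u)+O(1),\qquad
\br(h_{\kappa'}(u,v,z'))=b_{\kappa'}(u)+O(1).
\end{equation}
By~\eqref{eq:same}, the heads $h_{\kappa'}(u,v^0,z^*)$ and $h_{\kappa'}(u,v^1,z^*)$ are the same word. By Lemma~\ref{lem:lim} for $\kappa'$, the first is a prefix of $Y^0$ and the second a prefix of $Y^1$. So \eqref{eq:claim} and~\eqref{eq:head} give $b_{\kappa'}(u)\le b_\kappa(u)+O(1)$, and the first inequality follows. The word $\hat f(u)$ is also a common prefix of $Y^0$ and $Y^1$, which gives the second.
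\end{proof}

We fix these values of $\pi$ and $B$ for the rest of the proof.

\section{Landmarks in the output}\label{sec:landmarks}

We now turn the approximate agreement of Lemma~\ref{lem:key} into an exact one. This gives a prefix of the output that is the same for all continuations, and that a formula can locate in each of them.

\begin{proposition}[Landmarks]\label{prop:landmarks}
There is a function $\alpha:\Pref(D)\to\Gamma^*$ such that:
\begin{enumerate}
\item[\textup{(L1)}] $\alpha(X)\pref\hat f(X)$, and $\alpha(X)$ is empty or ends with a break;
\item[\textup{(L2)}] $\alpha(\eps)=\eps$, and $\alpha(X)\pref\alpha(X')$ whenever $X\pref X'$;
\item[\textup{(L3)}] the set of the first $|\alpha(X)|$ nodes of $f(Xz)$ is definable in $Xz\in D$ from the parameter $X$;
\item[\textup{(L4)}] if $x\in L$ and $n$ is a break of $\bar f(x)$, then $|\alpha(X)|\ge n$ for some prefix $X$ of $x$.
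\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{test} is a tuple $\tau=(u,v,w,w')$ of finite words such that $v$, $w$ and $w'$ lie in one idempotent class $E$, $uw^\omega\in L$, and $X_\tau=uvww'$ is in $\Pref(D)$. Let $z$ be a continuation of $X_\tau$. The classes of $u$, $w$ and $w'z$ form a context $\kappa$, because $ww'z\equiv w'z$, $uw'z\equiv X_\tau z\in D$ and $uw^\omega\in L$. Put
\[
h_\tau(z)=h_\kappa(u,v,w'z),\qquad
H_\tau(z)=H(uv,w,w'z),\qquad
Y_\tau=\bar f(uvw^\omega).
\]
The head has no $w$-node, so $h_\tau(z)\pref H_\tau(z)\pref f(X_\tau z)$. By~\eqref{eq:H}, $H_\tau(z)$ is a prefix of $f(uvw^Nw'z)$ for every $N\ge1$. Hence $H_\tau(z)\pref Y_\tau$, and $Y_\tau$ does not depend on $z$. Define
\[
n_\tau(z)=\min\bigl\{\br(H_\tau(z)),\ \br(h_\tau(z))+B\bigr\},
\qquad
N_\tau=\min_z n_\tau(z),
\]
where $z$ ranges over the continuations of $X_\tau$. We have $\br(h_\tau(z))\le n_\tau(z)\le\br(h_\tau(z))+B$. By Lemma~\ref{lem:key}(1), every continuation $z$ therefore satisfies
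\begin{equation}\label{eq:window}
N_\tau\le n_\tau(z)\le N_\tau+2B.
\end{equation}
Let $\alpha_\tau$ be the shortest prefix of $Y_\tau$ with $N_\tau$ breaks. Every $H_\tau(z)$ is a prefix of $Y_\tau$ with at least $N_\tau$ breaks. So $\alpha_\tau$ exists and is a prefix of every $f(X_\tau z)$.

For $X\in\Pref(D)$, the words $\alpha_\tau$ with $X_\tau\pref X$ are finitely many prefixes of $\hat f(X)$. Let $\alpha(X)$ be the longest of them, or $\eps$ if there is none. Then (L1) and (L2) hold.

\emph{Proof of} (L3). Whether four consecutive factors at the start of the input form a test depends only on their classes, so a formula can quantify over the tests with $X_\tau\pref X$. It is therefore enough to define the first $|\alpha_\tau|$ nodes of $f(X_\tau z)$ from these four factors.

The nodes of $H_\tau(z)$ form a definable set. So do those of $h_\tau(z)$: the context is definable, it determines $j$, and the head consists of the nodes before the segment $y_j$. Being a break is definable. Let $G$ be the set of breaks that lie in $H_\tau(z)$, and that either lie in the head or are among the first $B$ breaks after it. Then $G$ is definable and consists of the first $n_\tau(z)$ breaks.

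Let $M=4B+1$. The residue of $n_\tau(z)=|G|$ modulo $M$ is definable. By (C2), so is the set
\[
R_\tau=\{\,n_\tau(z')\bmod M : z'\text{ is a continuation of }X_\tau\,\}.
\]
The residue of $N_\tau$ is the only $s\in R_\tau$ such that $R_\tau\subseteq\{s,s+1,\dots,s+2B\}$ modulo $M$. Indeed, it has this property by~\eqref{eq:window}. Any other $s\in R_\tau$ is the residue of $N_\tau+d$ with $0<d\le2B$. Then $N_\tau$ is congruent to $s+(M-d)$, where $2B<M-d<M$, so $s$ does not have the property.

Thus the difference $n_\tau(z)-N_\tau$ is definable modulo $M$. By~\eqref{eq:window}, its exact value is definable. Remove that many nodes from the end of $G$. The nodes of $\alpha_\tau$ are those that precede or equal a remaining node.

\emph{Proof of} (L4). Let $P=\bar f(x)[1{:}n]$. By Ramsey's theorem, $x=uw_1w_2\cdots$ with all $w_i$ in one idempotent class. After moving enough factors into $u$, we have $uw_i\equiv u$ and $P\pref\hat f(u)$. Since $uw_{n+1}^\omega\equiv x\in L$, the tuple
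\[
\tau=(u,\ w_1\cdots w_n,\ w_{n+1},\ w_{n+2}\cdots w_{2n+2})
\]
is a test. Let $z$ be any continuation of $X_\tau$. Lemma~\ref{lem:iter}(1), applied to $u$ and $w_{2n+2}z$, gives $|H_\tau(z)|\ge n$. Both $P$ and $H_\tau(z)$ are prefixes of $f(X_\tau z)$, so $P\pref H_\tau(z)$ and $\br(H_\tau(z))\ge\br(P)$. By Lemma~\ref{lem:key}(2), we also have $\br(h_\tau(z))+B\ge\br(\hat f(u))\ge\br(P)$.

Hence $N_\tau\ge\br(P)$. Since $P$ is a prefix of $Y_\tau$ that ends with a break, $P\pref\alpha_\tau\pref\alpha(X_\tau)$.
\end{proof}

\section{From landmarks to transducers: proof of Theorem~\ref{thm:limit}}\label{sec:proof}

In this section we specify the word $W(X)$ that has been written after reading $X$, and then build a transducer that writes it. The landmarks alone do not suffice, since they stop growing when $\bar f(x)$ has finitely many breaks.

\paragraph{Advancing after a landmark.}
Let $z$ be a continuation of $X$. The \emph{stretch} $I(X,z)$ is the set of nodes of $f(Xz)$ that lie after $\alpha(X)$ and strictly before the next break. It is infinite if there is no next break. By (L3), it is definable from $X$.

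If $I(X,z)$ is nonempty, then $|\alpha(X)|\ge\pi$, because the first $\pi$ positions are breaks. Let $\beta_X$ then be the suffix of length $\pi$ of $\alpha(X)$. A stretch contains no break, so
\begin{equation}\label{eq:stretch}
\text{the $t$-th node of $I(X,z)$ has label $\beta_X^\omega[t]$.}
\end{equation}
Only the length of the stretch depends on $z$. We write one more letter whenever every finite stretch has a node that has not been counted yet.

\begin{definition}[Jumps and ticks]
Let $X\in\Pref(D)$ and $X_i=X[1{:}i]$. We define from left to right which positions $i$ of $X$ are \emph{events}. There are two kinds.
\begin{itemize}
\item The position $i$ is a \emph{jump} if $\alpha(X_i)\ne\alpha(X_{i-1})$.
\item Otherwise, let $i'$ be the last event before $i$, or $0$ if there is none, and call $\{i'+1,\dots,i\}$ the \emph{window} of $i$. The position $i$ is a \emph{tick} if, for every continuation $z$ of $X_i$, the stretch $I(X_i,z)$ is infinite or has a node with origin in this window.
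\end{itemize}
The ticks of $X$ that are not followed by a jump are \emph{pending}. We write $\theta(X)$ for their number.
\end{definition}

The status of $i$ depends only on $X_i$. By (L3) and (C2), being a jump is an \MSO{} property of $X_i$, and so is the condition on a given window. The set of events is the unique set that satisfies the recursion above. Hence jumps, ticks and their windows are \MSO-definable on the finite word $X$.

\begin{lemma}[Safety]\label{lem:safe}
Let $z$ be a continuation of $X$. If $I(X,z)$ is finite, it has a node with origin in the window of each pending tick. In all cases $|I(X,z)|\ge\theta(X)$.
\end{lemma}

\begin{proof}
Let $i$ be a pending tick, and write $Xz=X_iz'$. Since $\alpha(X_i)=\alpha(X)$, the sets $I(X_i,z')$ and $I(X,z)$ are equal. The first claim is thus the definition of a tick. The second follows because the windows of distinct ticks are disjoint.
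\end{proof}

Let $W(X)$ be the prefix of $f(Xz)$ of length $|\alpha(X)|+\theta(X)$. By (L1), \eqref{eq:stretch} and Lemma~\ref{lem:safe}, it does not depend on the continuation $z$. Therefore
\begin{equation}\label{eq:W}
W(X)\pref\hat f(X).
\end{equation}

\begin{lemma}[Progress]\label{lem:progress}
If $X\sigma\in\Pref(D)$ with $\sigma\in\Sigma$, then $W(X)\pref W(X\sigma)$. If $x\in L$, then $|W(x[1{:}n])|\to\infty$.
\end{lemma}

\begin{proof}
Let $z$ be a continuation of $X\sigma$. Both $W(X)$ and $W(X\sigma)$ are prefixes of $f(X\sigma z)$, so we compare their lengths. These are equal if the last position of $X\sigma$ is not an event, and the length grows by one if it is a tick. If it is a jump, then $\alpha(X\sigma)$ ends with a break that comes after $\alpha(X)$, and hence after $I(X,\sigma z)$. Thus
\[
|W(X\sigma)|=|\alpha(X\sigma)|>|\alpha(X)|+|I(X,\sigma z)|\ge|W(X)|.
\]
So every event makes $W$ longer, and it remains to show that $x\in L$ has infinitely many events.

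Suppose not, and let $i$ be its last event, or $0$ if there is none. Then $\alpha(x[1{:}n])$ has a constant length $a$ for $n\ge i$. By (L4) and (L2), $\bar f(x)$ has no break after position $a$.

No $n>i$ is a tick. So $x[1{:}n]$ has a continuation $z_n$ such that $I(x[1{:}n],z_n)$ is finite and has no node with origin in $\{i+1,\dots,n\}$. This property is expressed by one formula, with parameters in $x[1{:}n]$. By (C1), for the rank of this formula, we can choose all the $z_n$ in one finite set. By (C3), there is then a constant $c$ such that the nodes of $I(x[1{:}n],z_n)$ have their origins in $\{1,\dots,i\}\cup\{n+1,\dots,n+c\}$.

This stretch has at most $k(i+c)$ nodes. Hence, for every $n>i$, the word $f(x[1{:}n]z_n)$ has a break in the fixed interval $\{a+1,\dots,a+k(i+c)+1\}$. These words converge to $\bar f(x)$, which has no break in this interval. This is a contradiction.
\end{proof}

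\paragraph{The increments are regular.}
For $X\sigma\in\Pref(D)$, define the word $\Delta(X\sigma)$ by
\[
W(X\sigma)=W(X)\,\Delta(X\sigma).
\]
Fix a letter $\gamma\in\Gamma$, and let $\Delta(X\sigma)=\gamma$ if $X\sigma\notin\Pref(D)$.

\begin{lemma}\label{lem:incr}
The function $\Delta:\Sigma^+\to\Gamma^*$ is a regular function of finite words. Moreover, there is a constant $C$ such that $|W(X)|\le C(|X|+1)$ for all $X\in\Pref(D)$.
\end{lemma}

\begin{proof}
Equivalent words have the same continuations. So we can choose for each $X\in\Pref(D)$ a continuation $z_X$ that depends only on the class of $X$. By (L3) and (C3), there is a constant $c$ such that the first $|\alpha(X)|$ nodes of $f(Xz_X)$ have origins at most $|X|+c$. Hence $|W(X)|\le k(|X|+c)+|X|$.

Regular functions of finite words are closed under composition and under case distinctions over regular languages. We may therefore assume that $X\sigma\in\Pref(D)$, fix its class, and fix the status of its last position. Let $z=z_{X\sigma}$.

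If the last position is not an event, then $\Delta(X\sigma)=\eps$. If it is a tick, then $\Delta(X\sigma)$ is the letter $\beta_X^\omega[\theta(X)+1]$. This letter is determined by $\beta_X$ and $\theta(X)\bmod\pi$, both of which are \MSO-definable on $X\sigma$, by (L3) and (C2).

Suppose that it is a jump. In $f(X\sigma z)$, let $A$ be the set of nodes that lie in $\alpha(X\sigma)$ but not in $\alpha(X)$. This set is definable, and it begins with the finite stretch $I=I(X,\sigma z)$. The word $\Delta(X\sigma)$ is spelled by $A$ without the first $\theta(X)$ nodes of $I$. These nodes need not form a definable set, so we delete the same number of other nodes and correct the labels:
\begin{itemize}
\item for each pending tick of $X$, delete the first node of $I$ with origin in its window;
\item give the $t$-th remaining node of $I$ the label $\beta_X^\omega[\theta(X)+t]$;
\item keep the nodes of $A\setminus I$ with their labels, and keep the order.
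\end{itemize}
By Lemma~\ref{lem:safe}, exactly $\theta(X)$ nodes are deleted. By~\eqref{eq:stretch}, the result spells $\Delta(X\sigma)$. The deleted nodes form a definable set. The new labels are definable, because they depend only on $\beta_X$ and on $\theta(X)+t$ modulo $\pi$.

All nodes of $A$ have their origins in the finite word $X\sigma\,z[1{:}c]$, and the rest of $z$ is fixed. By (C2), we have described an \MSO-transduction of this finite word. It remains to precompose it with the regular function that appends $z[1{:}c]$.
\end{proof}

\paragraph{Concatenating the increments.}
Computing each increment separately could visit one input position arbitrarily many times. The linear bound allows us to avoid this. The following lemma is proved in Appendix~\ref{app:acc}.

\begin{lemma}\label{lem:acc}
Let $\Delta:\Sigma^+\to\Gamma^*$ be a regular function of finite words. Suppose that, for some constant $C$, every $X\in\Sigma^*$ satisfies $\sum_{i=1}^{|X|}|\Delta(X[1{:}i])|\le C(|X|+1)$. Then the function
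\[
g(x)=\Delta(x[1{:}1])\,\Delta(x[1{:}2])\,\Delta(x[1{:}3])\cdots,
\]
defined when this product is infinite, is deterministic regular.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Since $W(\eps)=\eps$, the product of the increments along $X\in\Pref(D)$ is $W(X)$. Outside $\Pref(D)$, each increment is one letter. By Lemma~\ref{lem:incr}, we can thus apply Lemma~\ref{lem:acc}, and we obtain a deterministic regular function $g$.

If $x\notin\overline D$, almost all increments equal $\gamma$, so $g(x)$ is defined. If $x\in L$, then $g(x)$ is defined by Lemma~\ref{lem:progress}. Finally, let $x\in\Dom(g)\cap\overline D$. The words $W(x[1{:}n])$ converge to $g(x)$, and by~\eqref{eq:W} they are prefixes of $\hat f(x[1{:}n])$. So $f$ has a limit at $x$, and it equals $g(x)$.
\end{proof}

\section{Conclusion}

For regular functions of infinite words, computability by a Turing machine already implies computability with finite memory and a two-way head. Up to an extension of the domain, the continuous regular functions therefore inherit all the descriptions given in~\cite{CD22,CDFW23}: two-way transducers with or without finite look-ahead, copyless B\"uchi streaming string transducers, guarded \MSO-transductions, and compositions of sequential functions with map-copy-reverse. With parity acceptance, no extension is needed.

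We have not studied the size of the transducer, and we obtained effectiveness by enumeration. The cost of removing the look-ahead from a two-way transducer that computes a continuous function remains to be determined. Our construction also counts modulo constants, so it leaves open whether a continuous first-order transduction always has an aperiodic deterministic implementation.

\appendix

\section{Iterating an idempotent: proof of Lemma~\ref{lem:iter}}\label{app:iter}

Consider an input $uw_1\cdots w_Nz\in D$ with all blocks $w_i$ in $E$. The part of the input to the left of any block is equivalent to $u$, and the part to its right is equivalent to $z$. By (C1), either no block is the origin of a node, or every block is. In the second case, let $p_i$ be the first $w_i$-node. The same argument for two adjacent blocks shows that the truth of $p_i<p_{i+1}$ does not depend on $i$. Hence
\begin{equation}\label{eq:mono}
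p_1<p_2<\dots<p_N\qquad\text{or}\qquad p_1>p_2>\dots>p_N.
\end{equation}

\paragraph{First claim.}
Take $N=2n+1$. If the blocks have no nodes, the word in question is infinite. Otherwise it consists of the nodes before $p_{n+1}$. By~\eqref{eq:mono}, these include $n$ of the nodes $p_i$.

\paragraph{Second claim.}
Let all blocks be equal to $w$, and suppose first that they have nodes. Let $N\ge4$ and $2\le i\le N-2$.

Let $\nu$ be a node with origin to the left of block $i-1$. The two factorizations
\[
(uw^{i-2})\cdot w\cdot w\cdot(w^{N-i}z)
\qquad\text{and}\qquad
(uw^{i-2})\cdot ww\cdot w\cdot(w^{N-i-1}z)
\]
have the same first factor and equivalent other factors. Their third factors are the blocks $i$ and $i+1$. By (C1), $\nu<p_i$ if and only if $\nu<p_{i+1}$. The same holds for a node with origin to the right of block $i+2$, by comparing the second factors of
\[
(uw^{i-1})\cdot w\cdot ww\cdot(w^{N-i-2}z)
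\qquad\text{and}\qquad
(uw^{i})\cdot w\cdot w\cdot(w^{N-i-2}z).
\]
So all nodes between $p_i$ and $p_{i+1}$ have their origins in the blocks $i-1,\dots,i+2$.

Let $\beta$ be the nonempty factor of the output that starts at $\min(p_i,p_{i+1})$ and stops just before $\max(p_i,p_{i+1})$. It is determined by the nodes of these four blocks, their labels and their order. Replacing the rest of the input by $u$ on the left and $z$ on the right preserves these data, and always gives the input $uw^4z$. Hence $\beta$ depends neither on $i$ nor on $N$. By~\eqref{eq:mono} and~\eqref{eq:H}, $f(uw^Nz)$ begins with
\[
H(uw,w^{N-2},wz)\,\beta^{N-3}=H(uw,w,wz)\,\beta^{N-3}.
\]
It therefore converges to $H(uw,w,wz)\,\beta^\omega$.

Suppose now that the blocks have no nodes. By~\eqref{eq:H}, $f(uw^Nz)=f(uwz)$ for all $N\ge1$. Since $z$ is ultimately periodic, we can write $uwz=u'v^\omega$, where the class of $v$ is idempotent and $u'$ ends with $v$. The output is infinite, so the copies of $v$ after $u'$ have nodes. The previous case applies to $u'$, $v$ and the suffix $v^\omega$. It shows that the constant sequence $f(u'v^Nv^\omega)=f(uwz)$ has an ultimately periodic limit. \qed

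\section{Increments of linear growth: proof of Lemma~\ref{lem:acc}}\label{app:acc}

By~\cite{AC10}, the function $\Delta$ is computed by a copyless streaming string transducer of finite words. This is a deterministic automaton with states $Q$, registers $\Regs$ that are initially empty, and copyless updates. When the input ends in state $p$, it returns the value of an expression $F(p)\in(\Gamma\cup\Regs)^*$. We assume that all states are reachable, and write $\reg(u)$ for the content of the register $\reg$ after reading $u$.

Add a register $\out$. On a transition with target $p'$ and update $\lambda$, let $\out\mapsto\out\cdot\lambda(F(p'))$. With all states final, this \BSST{} computes $g$. After reading $X$, its register $\out$ has length at most $C(|X|+1)$. We modify the machine so that it becomes $K$-bounded.

\paragraph{Storing small registers in the state.}
Call $\reg\in\Regs$ \emph{small at $p$} if $\reg(u)$ takes finitely many values over the words $u$ that lead to $p$, and \emph{large at $p$} otherwise. Suppose that $\reg$ is large at $p$ and occurs in the image of $\reg'\in\Regs$ on a transition from $p$ to $p'$. Then $\reg'$ is large at $p'$. So the new values of the small registers depend only on the old values of the small registers, and can be kept in the finite state.

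In the modified machine, each update replaces the registers that are small at its source by their stored values, and empties those that are small at its target. The large registers and $\out$ have the same contents as before. The updates of $\Regs$ are still copyless.

\paragraph{Large registers grow linearly.}
Let $\reg$ be large at $p$. We claim that there are a constant $c_{p,\reg}$ and words $u_n$ leading to $p$ such that
\[
|u_n|\le c_{p,\reg}\,n\qquad\text{and}\qquad|\reg(u_n)|\ge n\qquad\text{for all } n\ge1.
\]
We argue in the original copyless machine. Let $u$ lead to $p$, and let $p_i$ be the state after $u[1{:}i]$. Put $R_{|u|}=\{\reg\}$, and let $R_{i-1}$ be the set of registers that occur in the images of $R_i$ under the $i$-th update. Let $e_i$ be the number of letters of $\Gamma$ in these images. Since the updates are copyless, $|\reg(u)|=\sum_i e_i$.

The numbers $e_i$ are bounded and $\reg$ is large. So we can choose $u$ with $e_i>0$ for more than $|Q|\,2^{|\Regs|}$ indices. Two of them, say $i<i'$, satisfy $(p_i,R_i)=(p_{i'},R_{i'})$. Let $u_n$ be obtained by replacing the factor $u[i+1{:}i']$ by its $n$-th power. Every copy of this factor carries the same states and the same sets of registers, so it contributes at least $e_{i'}\ge1$ letters to $\reg(u_n)$. This proves the claim with $c_{p,\reg}=|u|$.

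\paragraph{Bounding the copies.}
Consider a factor of a run of the modified machine that starts in a state over $p$ and reads a word $w$. Let $\lambda_w$ be the composition of its updates. It is copyless on $\Regs$, and $\out$ occurs only once, in its own image. It remains to bound the number $N$ of occurrences of a register $\reg\in\Regs$ in $\lambda_w(\out)$.

This number depends only on $p$, $w$ and $\reg$, and not on the stored values. It is $0$ if $\reg$ is small at $p$. If $\reg$ is large at $p$, the length of $\out$ after reading $u_nw$ gives
\[
Nn\le N\,|\reg(u_n)|\le C\,(c_{p,\reg}\,n+|w|+1)\qquad\text{for all } n\ge1.
\]
Letting $n\to\infty$, we get $N\le C\,c_{p,\reg}$, which does not depend on $w$. The modified machine is thus $K$-bounded for some $K$, and $g$ is deterministic regular by Theorem~\ref{thm:models}. \qed

\end{document}
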